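\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}\newcommand{\fK}{\mathfrak K}\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rmB}{\mathrm B}\newcommand{\Cs}{\mathrm C^*}\newcommand{\sV}{\mathsf V}
\newcommand{\Hilb}{\mathsf{Hilb}}\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Fun}{\mathsf{Fun}}\newcommand{\Mod}{\mathsf{Mod}}
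\newcommand{\Lin}{\mathsf{Lin}}\newcommand{\Dag}{\mathsf{Dag}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ab}{ab}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defnalpha}[thmalpha]{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:} }

\title{Forgetting unitarity is fully faithful in every dimension}
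\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Chen, Ferrer, Hungar, Penneys, and Sanford, 3-Hilbert spaces embed fully faithfully into linear 2-categories.
We show that finite unitary $n$-categories embed fully faithfully into linear $n$-categories for every $n$, and we determine the image.
As an application, a fusion 2-category has at most one unitary structure, and it has one exactly when the braided fusion category of endomorphisms of its unit does.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite semisimple higher categories produced by higher idempotent completion \cite{DR,GJF} serve as \emph{higher vector spaces}, and as symmetries of quantum field theories.
Physical theories are unitary, so one would like to know which of these categories carry a unitary structure, in how many ways, and which functors respect it.
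In low dimensions the answers are known.
Chen, Ferrer, Hungar, Penneys, and Sanford construct a $\Cs$-3-category $3\Hilb$ of \emph{3-Hilbert spaces}, and they prove in \cite[Cor.~D]{CFHPS} that
\begin{equation}\label{eq:Forget3}
3\Hilb\longrightarrow 3\Vect\qquad\text{is fully faithful.}
\end{equation}
Their result rests on the uniqueness of unitary structures on fusion categories \cite{Reu} and the unitarizability of module categories \cite{CGGH,GYZ}.
In the same direction, braidings on a unitary fusion category are automatically unitary \cite{Gal}, and its graded extensions are unitarizable \cite{GHR}.

Since then, $3\Hilb$ has been shown to be self-enriched and to satisfy a unitary Yoneda lemma \cite{FHPW}.
Definitions of $n$-Hilbert space for all $n$ are proposed in \cite{KZ,FMPS,Wes}, and the proposal of \cite{Wes} is matched there with the existing notions for $n\leq 3$.
To our knowledge, \eqref{eq:Forget3} has not been extended beyond unitary 2-categories.
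In this article, we extend it to all dimensions.

Some care is needed with the statement.
Under any definition, the endomorphisms of the unit of $n\Hilb$ should be $(n-1)\Hilb$.
If $n\Hilb\to n\Vect$ were fully faithful for some $n\geq 4$, then looping would make \eqref{eq:Forget3} an equivalence, which it is not because of the Yang--Lee category.
The reason is that the linear 3-category underlying $3\Hilb$ is not idempotent complete.
To land in $n\Vect$, one must first forget the dagger and then complete, and the second step is invisible only for $n\leq 3$.
It is the first step that is always fully faithful.

We model weak $n$-categories by iterated enrichment (see \S\ref{sec:Model}).
A \emph{$\Cs$-$n$-category} has a positive dagger on its $n$-morphisms and unitary coherence data; in this article, its spaces of $n$-morphisms are always finite dimensional.
For a $k$-morphism $f$ with $k<n$, we write $Z(f)$ for the endomorphism algebra of the iterated identity $(n-1)$-morphism on $f$.

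\begin{defnalpha}\label{def:Finite}
A linear 1-category is \emph{finite} if its Cauchy completion is finite semisimple.
A finite set of objects is \emph{generating} if every simple is a summand of one of them.
For $n\geq 2$, a linear $n$-category $\fX$ is \emph{finite} if
\begin{itemize}
\item its hom $(n-1)$-categories are finite,
\item its 1-morphisms have left and right adjoints, and
\item it has a \emph{generating set}: objects $y_1,\dots,y_s$ such that for each $x\in\fX$, the whiskering maps $Z(x)\to Z(g)$, for all $i$ and all $g\colon x\to y_i$, are jointly injective.
\end{itemize}
A \emph{finite unitary $n$-category} is a $\Cs$-$n$-category whose underlying linear $n$-category is finite.
\end{defnalpha}

The third condition says that $\fX$ has finitely many components.
No completeness is assumed at any level.
For $n=2$, up to Cauchy completing hom categories, these are the finite unitary 2-categories of \cite{CFHPS}, which underlie pre-3-Hilbert spaces.
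The delooping of a multifusion 2-category \cite{DR} is a finite 3-category.

\begin{thmalpha}\label{thm:FF}
Let $n\geq 1$, let $\fX$ be a finite unitary $n$-category, and let $\fY$ be a $\Cs$-$n$-category.
The forgetful functor
$$
\Fun^\dag(\fX,\fY)\longrightarrow \Fun(\fX,\fY)
$$
is an equivalence of linear $n$-categories.
In particular, the forgetful functor from finite unitary $n$-categories to linear $n$-categories is fully faithful.
\end{thmalpha}

Thus functors, transformations, and all higher modifications out of $\fX$ are uniquely unitarizable.
The target need not be finite or have adjoints, but neither condition can be dropped for the source (Example \ref{ex:Sharp}).
Our second main theorem identifies the image.
We call a linear $n$-category \emph{unitarizable} if it is equivalent to one underlying a $\Cs$-$n$-category.

\begin{thmalpha}\label{thm:Image}
A finite linear $n$-category $\fX$ has at most one unitary structure up to $\dag$-equivalence.
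For $n\geq 3$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{C:All} $\fX$ is unitarizable.
\item\label{C:Fusion} For every $(n-2)$-morphism $g$, the multifusion category $\End(g)$ is unitarizable.\footnote{Here we Cauchy complete, and `unitarizable' means monoidally equivalent to a unitary multifusion category.}
\item\label{C:Braided} For every $(n-3)$-morphism $a$, the braided multifusion category $\End(1_a)$ is unitarizable.
\end{enumerate}
\end{thmalpha}

The first new case gives the following.

\begin{coralpha}\label{cor:F2C}
A multifusion 2-category $\fC$ admits a unitary structure if and only if $\Omega\fC=\End_\fC(1_\fC)$ does, and this structure is unique.
Every monoidal 2-functor between unitary multifusion 2-categories is equivalent to a unitary one.
The same holds for braided, sylleptic, and symmetric multifusion 2-categories.
\end{coralpha}

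The proofs are by induction on $n$, and \eqref{eq:Forget3} enters at $n=2$.
Beyond that, the obstructions to unitarity lie in a higher version of Davydov--Yetter cohomology.
We show in Theorem \ref{thm:Vanishing} that this cohomology vanishes.
For fusion categories this is Ocneanu rigidity, which is proved by averaging over simple objects \cite[\S7]{ENO}, \cite[App.~E.6]{Kit}.
That average uses quantum dimensions, which we do not have in general.
We instead build partial traces from arbitrary choices of adjoints, and we obtain the average as the limit of the associated random walk.
For tensor categories, such random walks and their harmonic elements were studied by Neshveyev and Yamashita \cite{NY}.
The strategy of splitting off a positive part and showing it is trivial goes back to \cite{GHR,Reu}.

A 3-Hilbert space also carries a unitary adjoint functor and a spherical weight.
We do not construct higher analogs of these structures, nor unitary completions.
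Theorem \ref{thm:FF} concerns only the underlying $\Cs$-$n$-categories, so it applies however these are eventually defined.

\section{Background}

\begin{nota}
In an $n$-category, we compose $k$-morphisms from left to right when $k<n$, and we compose $n$-morphisms from right to left like operators.
We call the $(n-1)$-morphisms \emph{lines}.
Parallel lines form a linear 1-category.
All lines, together with their boundaries, form a space, and we call a path in this space an \emph{equivalence of lines}.
It induces an isomorphism of endomorphism algebras.
Limits and fibers are homotopy limits and homotopy fibers.
\end{nota}

\subsection{Linear and dagger \texorpdfstring{$n$}{n}-categories}\label{sec:Model}

Let $\Lin_1$ be the $(2,1)$-category of small $\bbC$-linear categories.
Let $\Dag_1$ be the $(2,1)$-category of small linear dagger categories, $\dag$-functors, and \emph{unitary} natural isomorphisms (see \cite{Bun}).
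Both are presentably symmetric monoidal under the tensor product whose objects are pairs.
We define $\Lin_n$ and $\Dag_n$ to be the $\infty$-categories of categories enriched in $\Lin_{n-1}$ and $\Dag_{n-1}$ in the sense of \cite{GH}.
They are again presentably symmetric monoidal, with internal homs $\Fun$ and $\Fun^\dag$.
For $n=2$, we identify their objects with linear and dagger bicategories as usual.

Change of enrichment gives a symmetric monoidal forgetful functor $U\colon\Dag_n\to\Lin_n$.
It commutes with taking hom categories, and every object of $U\fX$ is equivalent to one coming from $\fX$.
The functor in Theorem \ref{thm:FF} is the canonical map $U\Fun^\dag(\fX,\fY)\to\Fun(U\fX,U\fY)$.
We write $\iota\fX$ for the space of objects of $\fX$, which is $n$-truncated, and we set $\Map=\iota\Fun$ and $\Map^\dag=\iota\Fun^\dag$.

Following \cite{CFHPS}, a linear dagger category is \emph{unitary} if its linking algebras $\bigoplus_{i,j=1}^k\Hom(a_j,a_i)$ are finite dimensional $\Cs$-algebras.
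A \emph{$\Cs$-$n$-category} is an object of $\Dag_n$ whose categories of parallel lines are unitary.

\begin{facts}
We use the following without further comment.
\begin{itemize}
\item
A functor is an equivalence if and only if it is fully faithful and essentially surjective.
Limits commute with $\iota$ and with taking hom categories.
\item
The tensor unit is finite unitary.
Tensor products of $\Cs$-$n$-categories are $\Cs$, and tensor products of finite $n$-categories are finite.
Indeed, below the top level, morphisms of a tensor product are equivalent to pairs, $Z((x,x'))=Z(x)\otimes Z(x')$, and a product of generating sets is generating.
\item
If $n\geq 2$ and $x$ is an object of a unitarizable $n$-category, then $Z(x)$ is commutative, so $Z(x)\cong\bbC^k$.
We write $Z(x)_\bbR\cong\bbR^k$ for the real span of its idempotents, and $Z(x)_+:=\exp Z(x)_\bbR$.
These do not depend on the dagger, and unital algebra maps preserve them.
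\end{itemize}
\end{facts}

\begin{lem}\label{lem:Cores}
For a $\Cs$-$n$-category $\fY$, the map $\iota\fY\to\iota U\fY$ is bijective on $\pi_j$ for $j<n$.
On $\pi_n$ at $y$, it is the inclusion of the unitary group into $Z(y)^\times$.
Hence for $n\geq 2$, its fiber over $y$ is a $K(Z(y)_\bbR,n-1)$.
\end{lem}
\begin{proof}
For $n=1$, isomorphic objects are unitarily isomorphic by polar decomposition.
Let $n\geq 2$.
By induction, $\fY$ and $U\fY$ have the same homotopy 1-category.
Its isomorphism classes form $\pi_0$ of both spaces.
The loop spaces at $y$ are the unions of the invertible components of $\iota\fY(y,y)$ and $\iota U\fY(y,y)$, to which the inductive hypothesis applies.
Finally, $z\mapsto\log|z|$ identifies $Z(y)^\times$ modulo unitaries with $Z(y)_\bbR$.
\end{proof}

\subsection{Transformations and functors as totalizations}

We \emph{present} an enriched category $\fX$ on a set $S$ by choosing an essentially surjective map $S\to\iota\fX$.
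Then $\fX$ is an algebra in $S\times S$ matrices \cite{GH,Hin}, and we may speak of its modules and bimodules.
Let $\cS$ be the category of strings $\sigma=(x_0,\dots,x_k)\colon[k]\to S$, whose morphisms are the monotone maps over $S$.
We set $|\sigma|:=k$ and
$$
\fX(\sigma):=\fX(x_0,x_1)\otimes\cdots\otimes\fX(x_{k-1},x_k).
$$
The limit of a diagram $\fD$ on $\cS$ is the totalization of $[k]\mapsto\prod_{|\sigma|=k}\fD(\sigma)$.

An $\fX$-$\fX$ bimodule $\fK$ has a \emph{Hochschild diagram} on $\cS$, given by
$$
\fD_\fK(\sigma):=\Fun(\fX(\sigma),\fK(x_0,x_k)),
$$
with $\Fun^\dag$ in the dagger case.
The inner cofaces come from composition in $\fX$, and the two outer cofaces come from the left action $\rhd$ and the right action $\lhd$.

For functors $F,G\colon\fX\to\fY$, the hom object from $F$ to $G$ is the enriched end of $\fK=\fY(F-,G-)$, that is, the object of bimodule maps $\fX\to\fK$ (see \cite{Hei1,Hei2}).
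The bar resolution of $\fX$ therefore gives
\begin{equation}\label{eq:End}
\Fun(\fX,\fY)(F,G)\simeq\lim_{\cS}\fD_\fK,
\end{equation}
and likewise for $\Fun^\dag$.
The projections are induced by evaluation, so they are compatible with $U$.
It follows from \eqref{eq:End} that an $n$-morphism $z$ of a functor category is determined by its components $z(x)$.
For $n\geq 2$, these are \emph{natural}: for $f\colon x\to y$, the whiskerings $z(x)\lhd f$ and $f\rhd z(y)$ correspond to each other under the structure equivalences of the source and target of $z$.

There is a similar formula for spaces of functors.
Let $\fX,\fY$ be enriched in a monoidal $\infty$-category $\sV$ and presented on the same set $S$.
Write $\Map_S(\fX,\fY)$ for the space of algebra maps, i.e., functors which are the identity on $S$.
After embedding $\sV$ in its presheaves, algebras are monadic over matrices, and the monad $T$ sends a matrix to the coproduct of its tensor products along all paths.
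The canonical resolution $T^{\bullet+1}\fX\to\fX$ \cite[\S4.7.3]{Lur} gives
\begin{equation}\label{eq:Functors}
\Map_S(\fX,\fY)\simeq\Tot R^\bullet(\fX,\fY),
\qquad
R^p(\fX,\fY):=\prod_{e\in I_p}\Map_\sV(\fX(\sigma_e),\fY(x_e,y_e)).
\end{equation}
Here $I_0$ is the quiver with edges $S\times S$, and $I_{p+1}=TI_p$ is the quiver of possibly empty paths in $I_p$.
An edge $e$ of $I_p$ is thus a bracketed path, with underlying string $\sigma_e$ from $x_e$ to $y_e$.
The formula \eqref{eq:Functors} is natural for monoidal functors in $\sV$.

We need one fact from obstruction theory.

\begin{lem}[\cite{Bou}]\label{lem:Obstruction}
Let $r\geq 1$, and let $W^\bullet$ be a cosimplicial space with $W^p\simeq K(Q^p,r)$ for abelian groups $Q^p$.
If $H^{r+1}(Q^\bullet)=0$, then $\Tot W^\bullet$ is non-empty.
If also $H^r(Q^\bullet)=0$, it is connected.
\end{lem}

\section{Averaging over a finite unitary \texorpdfstring{$n$}{n}-category}

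For this section, $n\geq 2$ and $\fX$ is a finite unitary $n$-category, presented on a set $S$ containing a generating set $y_1,\dots,y_s$.
We construct an invariant average over the 1-morphisms of $\fX$, and we use it to contract the Davydov--Yetter complex.

By a \emph{module}, we mean a right $\fX$-module $\fM$ in $\Dag_{n-1}$ such that each $\fM(x)$ is $\Cs$; similarly for bimodules.
Module maps are also taken in $\Dag_{n-1}$.
We number the cells of $\fM(x)$ like those of $\fX(x,y)$, so its objects are 1-morphisms and its lines are $(n-1)$-morphisms.
When applying the action $\lhd\colon\fM(x)\otimes\fX(x,y)\to\fM(y)$ to cells of different dimensions, we replace the lower one by its iterated identity.

\subsection{Partial traces}

For a $k$-morphism $\alpha$ of $\fX$ with $1\leq k<n$, we write $\alpha^*$ for an adjoint with unit $1\to\alpha\alpha^*$.
The following partial trace closes a 1-morphism up into an $(n-1)$-sphere.

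\begin{lem}\label{lem:Trace}
For each $g\colon x\to y$, there is a positive $d_g\in Z(x)$ and there are linear maps
$$
E_g\colon\End(m\lhd g)\longrightarrow\End(m),
$$
for all modules $\fM$ and all lines $m$ of $\fM(x)$, with the following properties.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E:Bimod} $E_g$ is an $\End(m)$-bimodule map, and $E_g(1)=m\lhd d_g$.
\item\label{E:Pos} $E_g$ is positive and faithful.
\item\label{E:Nat} $E_g$ commutes with module maps, and with all equivalences of lines in $U\fM(x)$, unitary or not.
\item\label{E:Return}
Let $c$ be an endomorphism of the line $m\lhd-$ of $\Fun^\dag(\fX(x,x),\fM(x))$ with $c(1_x)=0$.
If $z\in\End(m\lhd g)$ is positive and $z\lhd g^*\leq c(gg^*)$, then $z=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\eta_0:=g$, and for $0\leq i\leq n-2$, choose a unit $\eta_{i+1}\colon 1\to\eta_i\eta_i^*$.
Then $\eta_i$ is an $(i+1)$-morphism whose source is an iterated identity of $x$.
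Define $d_g:=\eta_{n-1}^\dag\eta_{n-1}$.

Let $u_i$ and $v_i$ be the $i$-dimensional source and target of $m$, so $u_{n-1}=v_{n-1}=m$.
The functor $-\lhd g$ has right adjoint $-\lhd g^*$.
For $1\leq i\leq n-2$, the functor $-\lhd\eta_i$ on $\Hom(u_i,v_i)$ is composition with $v_i\lhd\eta_i$.
Its right adjoint is composition with $v_i\lhd\eta_i^*$, since $v_i\lhd-$ preserves adjunctions.
In all cases the unit is $-\lhd\eta_{i+1}$.
Applying the right adjoint and precomposing with the unit gives the mate equivalences
\begin{equation}\label{eq:Mate}
\Hom(u_{i+1}\lhd\eta_i,\,v_{i+1}\lhd\eta_i)\xrightarrow{\ \simeq\ }\Hom(u_{i+1},\,v_{i+1}\lhd\eta_i\eta_i^*),
\qquad 0\leq i\leq n-2.
\end{equation}

For $i\leq n-3$, \eqref{eq:Mate} is a $\dag$-functor.
By functoriality of $\lhd$, it sends the line $m\lhd\eta_i$ to $m\lhd\eta_{i+1}$, and it sends $a\lhd\eta_i$ to $a\lhd\eta_{i+1}$ for $a\in\End(m)$.
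We get $*$-isomorphisms
\begin{equation}\label{eq:Chain}
\End(m\lhd g)\cong\End(m\lhd\eta_1)\cong\cdots\cong\End(m\lhd\eta_{n-2})
\end{equation}
of algebras under $\End(m)$.
Let $z\mapsto\tilde z\in\End(m\lhd\eta_{n-2}\eta_{n-2}^*)$ be the $*$-homomorphism given by \eqref{eq:Chain} followed by the last right adjoint, and define
$$
E_g(z):=(m\lhd\eta_{n-1}^\dag)\,\tilde z\,(m\lhd\eta_{n-1}).
$$
Then \ref{E:Bimod} holds by the interchange law.
We have $E_g(z^\dag z)=w^\dag w$ for $w=\tilde z(m\lhd\eta_{n-1})$, and $z\mapsto w$ is injective by \eqref{eq:Mate} for $i=n-2$.
This proves \ref{E:Pos}.
The definition of $E_g$ uses only the linear module $U\fM$, the line $m$ with its boundary, and fixed cells of $\fX$, which proves \ref{E:Nat}.

For \ref{E:Return}, we use naturality of $c$ along $\eta_1\colon 1_x\to gg^*$.
If $n=2$, it gives $c(gg^*)(m\lhd\eta_1)=0$, so $E_g(z)=0$ and $z=0$.
If $n\geq 3$, it gives $\pi(c(gg^*))=0$, where $\pi\colon\End(m\lhd gg^*)\to\End(m\lhd\eta_1)$ is the $*$-homomorphism given by precomposition with $u_1\lhd\eta_1$.
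Hence $\pi(z\lhd g^*)=0$.
But $z\mapsto\pi(z\lhd g^*)$ is the first isomorphism in \eqref{eq:Chain}.
\end{proof}

\begin{nota}\label{nota:Gamma}
For each minimal projection $t\in Z(x)$, there is a $g\colon x\to y_i$ with $t\lhd g\neq 0$ in the module $\fX(x,-)$, and then $td_g=E_g(t\lhd g)\neq0$.
We may thus fix a finite set $\Gamma_x$ of 1-morphisms from $x$ to the $y_i$ such that
\begin{itemize}
\item $d_x:=\sum_{g\in\Gamma_x}d_g$ is invertible, and
\item $\Gamma_x$ contains a generating set of each $\fX(x,y_i)$.
\end{itemize}
\end{nota}

\begin{lem}\label{lem:Determined}
Let $r\geq1$, let $\fA$ be a finite unitary $r$-category, and let $\fB$ be a $\Cs$-$r$-category.
An $r$-morphism of $\Fun^\dag(\fA,\fB)$ is determined by its components on a generating set.
Hence $\Fun^\dag(\fA,\fB)$ is a $\Cs$-$r$-category.
\end{lem}
\begin{proof}
For $r=1$, natural transformations are determined on the simples of the Cauchy completion.
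Let $r\geq 2$, and suppose $z$ vanishes on a generating set.
By naturality, $(z(x)^\dag z(x))\lhd g=0$ for all $g\in\Gamma_x$.
Applying $E_g$ and summing shows that $z(x)^\dag z(x)$ annihilates the invertible element given by $d_x$, so $z(x)=0$.
Thus each linking algebra of lines in $\Fun^\dag(\fA,\fB)$ is a $*$-subalgebra of a finite product of linking algebras of lines in $\fB$.
\end{proof}

\subsection{Harmonic families are constant}

\begin{defn}
Let $m$ be a line of $\fM(x)$.
We write $N_y(m)$ for the endomorphism algebra of the line $m\lhd-$ of $\Fun^\dag(\fX(x,y),\fM(y))$, and we set
$$
N(m):=\prod_{y\in S}N_y(m)
\qquad\text{and}\qquad
N_0(m):=\prod_{i=1}^sN_{y_i}(m).
$$
By Lemma \ref{lem:Determined}, $N_y(m)$ and $N_0(m)$ are finite dimensional $\Cs$-algebras.
An element $c\in N(m)$ is a natural family of operators $c(f)\in\End(m\lhd f)$ indexed by the 1-morphisms $f$ out of $x$.
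For $a\in\End(m)$, we call $\underline a:=a\lhd-$ a \emph{constant} family.
The \emph{translate} of $c$ by $f$ is $c^f:=c(f-)\in N(m\lhd f)$.
\end{defn}

\begin{construction}
The element $m\lhd d_x$ is central in $\End(m)$.
By Lemma \ref{lem:Trace},
$$
\nu(c):=(m\lhd d_x^{-1})\sum_{g\in\Gamma_x}E_g(c(g))
$$
defines a unital positive $\End(m)$-bimodule map $N(m)\to\End(m)$ which is natural as in \ref{E:Nat}.
We define the \emph{Markov operator} $P$ on $N(m)$ by
$$
(Pc)(f):=\nu(c^f).
$$
To see that $Pc$ is natural in $f$, fix $y$ and consider the module $\fM'=\Fun^\dag(\fX(x,y),\fM(-))$ with its line $m'=m\lhd-$.
Pulling $c$ back along composition in $\fX$ gives $c'\in N(m')$, and $\nu(c')\in\End(m')=N_y(m)$.
Evaluation at $f$ is a module map, so $\nu(c')$ has components $\nu(c^f)$.

The map $P$ is unital, positive, and bimodular over the constants, and it satisfies $P(c^f)=(Pc)^f$.
Moreover, $Pc$ depends only on the image of $c$ in $N_0(m)$.
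We call $c$ \emph{harmonic} if $Pc=c$.
\end{construction}

\begin{prop}\label{prop:Harmonic}
Every harmonic family is constant.
\end{prop}
\begin{proof}
We use a maximum principle.

\step{Step 1} If $b\geq 0$ is harmonic and $\nu(b)=0$, then $b=0$.

Indeed, $b(g)=0$ for all $g\in\Gamma_x$ by \ref{E:Pos}.
By Lemma \ref{lem:Determined}, $b$ vanishes in $N_0(m)$, so $b=Pb=0$.

\step{Step 2} If $b\geq0$ is harmonic, then its kernel projection $q\in N(m)$ is constant.

Each $q(f)$ is the kernel projection of $b(f)$.
Fix $f$.
The family $\underline{q(f)}\,b^f\,\underline{q(f)}\in N(m\lhd f)$ is positive and harmonic, and $\nu$ sends it to $q(f)b(f)q(f)=0$.
It vanishes by Step 1, which means that
$$
q(f)\lhd g\leq q(fg)\qquad\text{for all composable }f,g.
$$
Set $c:=q-\underline{q(1_x)}$.
Then $c(1_x)=0$, and the inequality gives both $c(g)\geq 0$ and $c(g)\lhd g^*\leq c(gg^*)$.
By \ref{E:Return}, $c(g)=0$ for every $g$.

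\step{Step 3} Let $c$ be harmonic.
Taking real and imaginary parts and subtracting a constant, we may assume that $c$ is self-adjoint and $c(1_x)=0$.
We show $c=0$.
Let $\lambda$ be the norm of $c$ in $N_0(m)$.
Since $c=Pc$, we have $-\lambda\leq c\leq\lambda$ in all of $N(m)$.
Suppose $\lambda>0$.
After replacing $c$ by $-c$ if necessary, $\lambda$ is an eigenvalue of $c$ in $N_0(m)$.
The positive harmonic family $b=\lambda-c$ then has a non-zero kernel projection $q$.
But $q$ is constant by Step 2, and $q(1_x)=0$ because $b(1_x)=\lambda$, a contradiction.
\end{proof}

\begin{cor}\label{cor:Average}
There are linear maps $\Av\colon N(m)\to\End(m)$ such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A:Bimod} $\Av$ is a unital positive $\End(m)$-bimodule map which factors through $N_0(m)$.
\item\label{A:Nat} $\Av$ commutes with module maps and with all equivalences of lines in $U\fM(x)$.
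\item\label{A:Slide} $\Av(c^f)=\Av(c)\lhd f$ for every 1-morphism $f$ out of $x$.
\end{enumerate}
\end{cor}
\begin{proof}
The operator $P$ induces a unital positive map on the finite dimensional $\Cs$-algebra $N_0(m)$, so its powers are bounded and their Ces\`aro means converge there.
Hence $\frac1k\sum_{j=1}^kP^jc$ converges in every $N_y(m)$.
The limit is harmonic, so it equals $\underline{\Av(c)}$ for a unique $\Av(c)\in\End(m)$.
The three properties pass to the limit from the corresponding properties of $P$.
\end{proof}

\subsection{Higher Ocneanu rigidity}

Let $\fK$ be a bimodule with dagger Hochschild diagram $\fD_\fK$, and let $\ell$ be a line of $\lim U\fD_\fK$.
Thus $\ell$ is a coherent family of lines $\ell_\sigma$, whose coherence data need not be unitary.
The algebras $\End(\ell_\sigma)$ form a functor on $\cS$, and we define the \emph{Davydov--Yetter complex} of $\ell$ by
$$
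C^k(\ell):=\prod_{|\sigma|=k}\End(\ell_\sigma),
\qquad
\delta:=\sum_{i=0}^{k+1}(-1)^i\partial^i.
$$

\begin{thm}\label{thm:Vanishing}
$H^k(C^\bullet(\ell))=0$ for all $k\geq1$.
\end{thm}
\begin{proof}
For $\sigma=(x_0,\dots,x_k)$, consider the module $\fM_\sigma:=\Fun^\dag(\fX(\sigma),\fK(x_0,-))$, so that $\ell_\sigma$ is a line of $U\fM_\sigma(x_k)$.
Write $\sigma y$ for $(x_0,\dots,x_k,y)$.
The last coface identifies $\ell_{\sigma y}$ with $\ell_\sigma\lhd-$, and hence $\prod_y\End(\ell_{\sigma y})=N(\ell_\sigma)$.
By \ref{A:Nat}, we may define $h\colon C^{k+1}(\ell)\to C^k(\ell)$ for $k\geq0$ by
$$
(hc)_\sigma:=\Av\big((c_{\sigma y})_{y\in S}\big).
$$
Let $c\in C^k(\ell)$ with $k\geq1$, and write $\sigma_i$ for $\sigma$ with $x_i$ omitted.
\begin{itemize}
\item
For $i<k$, the coface $\partial^i$ is induced by a module map $\fM_{\sigma_i}\to\fM_\sigma$ and an equivalence from the image of $\ell_{\sigma_i}$ to $\ell_\sigma$.
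By coherence of $\ell$, the same data induces $\partial^i$ at each $\sigma y$.
Thus $h\partial^ic=\partial^ihc$ by \ref{A:Nat}.
\item
For $i=k$, the family $(\partial^kc)(f_1,\dots,f_k,-)$ is the translate of $c(f_1,\dots,f_{k-1},-)$ by $f_k$.
Evaluation at objects is a module map, so \ref{A:Nat} and \ref{A:Slide} give
$$
(h\partial^kc)(f_1,\dots,f_k)=(hc)(f_1,\dots,f_{k-1})\lhd f_k=(\partial^khc)(f_1,\dots,f_k).
$$
\item
For $i=k+1$, the family is the constant $\underline{c_\sigma}$, so $h\partial^{k+1}c=c$ by \ref{A:Bimod}.
\end{itemize}
Altogether, $h\delta c=\delta hc+(-1)^{k+1}c$, so every cocycle of positive degree is a coboundary.
\end{proof}

\section{The forgetful functor is fully faithful}

In this section, we prove Theorem \ref{thm:FF}.
We first unitarize transformations and their higher morphisms, and then functors.

\subsection{Unitarizing transformations}

\begin{prop}\label{prop:Transformations}
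Let $n\geq 2$, and let $\fK$ be a bimodule over a finite unitary $n$-category $\fX$.
Then $U\lim\fD_\fK\to\lim U\fD_\fK$ is an equivalence.
\end{prop}
\begin{proof}
Two objects of the limit of a diagram of dagger $r$-categories determine a diagram of dagger $(r-1)$-categories by taking homs.
Let $\fD$ be any diagram of $\Cs$-$r$-categories obtained from $\fD_\fK$ by applying this operation $n-1-r$ times.
We show by induction on $r\geq1$ that $U\lim\fD\to\lim U\fD$ is an equivalence.

\step{Step 1} Suppose $r=1$.
Each $\fD(\sigma)$ is a category of parallel lines in $\fD_\fK(\sigma)$.
Their boundaries are identified by dagger equivalences, which we suppress.
An object of $\lim U\fD$ is a descent datum.
It consists of lines $\ell_x$ of $\fK(x,x)$ and natural isomorphisms
$$
e(f)\colon\ell_x\lhd f\to f\rhd\ell_y
\qquad\text{such that}\qquad
e(fg)=(f\rhd e(g))(e(f)\lhd g).
$$
The category $\lim\fD$ is the full subcategory on those data for which $e$ is unitary.

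Given $(\ell,e)$, we work in the module $\fK(x,-)$ and set $c_x:=e^\dag e\in N(\ell_x)$ and $p_x:=\Av(c_x)$.
Since $c_x$ is positive and invertible in $N_0(\ell_x)$, so is $p_x$ by \ref{A:Bimod}.
For $f\colon x\to y$, the cocycle condition gives
$$
c_x^f=\underline{e(f)^\dag e(f)}\cdot\Big((e(f)^{-1}\lhd-)\,(f\rhd c_y)\,(e(f)\lhd-)\Big).
$$
We apply $\Av$.
On the left we use \ref{A:Slide}.
On the right we use \ref{A:Bimod}, and \ref{A:Nat} for both the isomorphism $e(f)$ and the module map $f\rhd-$.
The result is
$$
p_x\lhd f=e(f)^\dag\,(f\rhd p_y)\,e(f).
$$
Hence $e'(f):=(f\rhd p_y^{1/2})\,e(f)\,(p_x^{-1/2}\lhd f)$ is unitary, and $p^{1/2}$ is an isomorphism of descent data $(\ell,e)\to(\ell,e')$.

\step{Step 2} Suppose $r\geq2$.
The functor is fully faithful by induction.
Let $\theta$ be an object of $\lim U\fD$.
By Lemma \ref{lem:Cores}, the fiber of $\lim\iota\fD\to\lim\iota U\fD$ over $\theta$ is the totalization of a cosimplicial space with terms $K(Q^k,r-1)$, where $Q^k=\prod_{|\sigma|=k}Z(\theta_\sigma)_\bbR$.
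Now $\theta$ is a cell of $\lim U\fD_\fK$, and the complexification of $Q^\bullet$ is the Davydov--Yetter complex of its identity line.
By Theorem \ref{thm:Vanishing} and Lemma \ref{lem:Obstruction}, the fiber is non-empty.
\end{proof}

\subsection{Unitarizing functors}

The next construction plays the role of polar decomposition.

\begin{construction}\label{const:Polar}
Let $r\geq2$, let $W$ be an $r$-truncated space, and let $A\subset\pi_rW$ be a local system of subgroups.
Define $W/A$ by attaching $(r+1)$-cells along $A$ and $r$-truncating.
The map $W\to W/A$ is bijective on $\pi_j$ for $j<r$, and its fibers are $K(A,r)$'s.
This construction is functorial in pairs, as it is left adjoint to $W\mapsto(W,0)$.
Inspecting homotopy groups shows that it preserves products.

Assume Theorem \ref{thm:FF} for $r$.
Let $\fA,\fB$ be unitarizable linear $r$-categories with $\fA$ finite.
Then $\Fun(\fA,\fB)$ is unitarizable by Lemma \ref{lem:Determined}.
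We write $\overline{\Map}(\fA,\fB)$ for the quotient of $\Map(\fA,\fB)$ by the subgroups
$$
Z(\phi)_+\subset Z(\phi)^\times=\pi_r(\Map(\fA,\fB),\phi).
$$
Composition and tensor product of functors act on $\pi_r$ through algebra maps in each variable.
They therefore preserve these subgroups and descend to the quotients.
If $\fA$ and $\fB$ are given unitary structures, then Theorem \ref{thm:FF} and Lemma \ref{lem:Cores} show that the composite
\begin{equation}\label{eq:Polar}
\Map^\dag(\fA,\fB)\longrightarrow\Map(U\fA,U\fB)\longrightarrow\overline{\Map}(U\fA,U\fB)
\end{equation}
is an equivalence.
\end{construction}

\begin{lem}\label{lem:Cotriple}
Let $n\geq3$, and assume Theorem \ref{thm:FF} for $n-1$.
Let $\fX$ be a finite unitary $n$-category and $\fY$ a $\Cs$-$n$-category, both presented on $S$, and let $F\colon\fX\to\fY$ be a $\dag$-functor which is the identity on $S$.
Let $Q^\bullet(F)$ be the cosimplicial subgroup of positive elements of $\pi_{n-1}(R^\bullet(U\fX,U\fY),UF)$.
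Then $H^p(Q^\bullet(F))=0$ for all $p\geq1$.
\end{lem}
\begin{proof}
This is the usual comparison of cotriple and Hochschild cohomology.
Let $F_\sigma\colon\fX(\sigma)\to\fY(x_0,x_k)$ be composition followed by $F$.
These functors are the components of $\id_F$ under \eqref{eq:End}, so $C(\sigma):=Z(F_\sigma)_\bbR$ is a functor from $\cS$ to abelian groups.

The functors $\bbZ\cS(\sigma,-)$ are projective.
At a string $\tau$ with $|\tau|=j$, the complex $k\mapsto\bigoplus_{|\sigma|=k}\bbZ\cS(\sigma,\tau)$ is the chain complex of the $j$-simplex, so it resolves the constant functor $\bbZ$.
Thus Theorem \ref{thm:Vanishing}, applied to the identity line of $\id_F$, says that $\operatorname{Ext}^k(\bbZ,C)=0$ for $k\geq1$.

Taking logarithms, we have
$$
Q^p(F)=\prod_{e\in I_p}C(\sigma_e)=\Hom(L_p,C),
\qquad\text{where}\qquad
L_p:=\bigoplus_{e\in I_p}\bbZ\cS(\sigma_e,-).
$$
A basis of $L_p(\tau)$ is given by the bracketed paths in the poset $[j]$, that is, by the edges of the quiver $T^p[j]$.
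For an ordinary category $\cC$, let $\ab(\cC)$ be the abelian group generated by its morphisms subject to $[fg]=[f]+[g]$.
Then $L_p(\tau)=\ab(T^{p+1}[j])$.

Under this identification, the cofaces of $Q^\bullet(F)$ are dual to the faces of the resolution $T^{\bullet+1}[j]$.
Indeed, the first coface of $R^\bullet$ composes a path of functors in $\fY$.
On $\pi_{n-1}$ it is the sum of the whiskerings of the factors, which is dual to sending a path to the sum of its edges.
The inner cofaces remove brackets, and the last one composes the innermost paths in $\fX$.

The category $[j]$ is free on a quiver, so $T^{\bullet+1}[j]\to[j]$ is split.
Hence $L_\bullet(\tau)$ resolves $\ab([j])=\ker(\bbZ^{j+1}\to\bbZ)$, naturally in $\tau$.
Since $\bbZ^{j+1}=\bigoplus_{x\in S}\bbZ\cS((x),\tau)$, we get a second projective resolution
$$
\cdots\to L_1\to L_0\to\bigoplus_{x\in S}\bbZ\cS((x),-)\to\bbZ\to0.
$$
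We conclude that $H^p(Q^\bullet(F))=\operatorname{Ext}^{p+1}(\bbZ,C)=0$ for $p\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FF}]
We proceed by induction on $n$.

\step{Step 1} The case $n=1$.

Full faithfulness holds by definition.
After Cauchy completion, a linear functor $F$ is isomorphic to $\bigoplus_a\fX(a,-)\otimes F(a)$, where $a$ runs over the simples.
This is a $\dag$-functor for the inner products $\langle f|g\rangle\id_a=f^\dag g$.
Its values are unitarily isomorphic to those of $F$, so we may take them to lie in $\fY$.

\step{Step 2} Full faithfulness for $n\geq2$.

Let $F,G$ be $\dag$-functors and $\fK=\fY(F-,G-)$.
By induction, $U\fD_\fK$ is the linear Hochschild diagram of $U\fK$.
Now apply \eqref{eq:End} and Proposition \ref{prop:Transformations}.

\step{Step 3} Essential surjectivity for $n=2$.

Given a linear $F$, let $\fY'$ have the objects of $\fX$, with $\fY'(x,y)\subset\fY(Fx,Fy)$ the full subcategory on the 1-morphisms isomorphic to some $F(f)$.
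This $\Cs$-2-category has adjoints and finite hom categories.
If $z\in Z(Fx)$ vanishes on $F(g)$ for all $g\in\Gamma_x$, then $zF(d_x)=0$, so $z=0$.
Thus $\fY'$ is finite, and it suffices to treat $F\colon\fX\to\fY'$.

We Cauchy complete the hom categories of $\fX$ and $\fY'$, choose balanced duals \cite{Pen}, and give each minimal projection of each $Z(x)$ weight one.
This yields pre-3-Hilbert spaces.
Their unitary Cauchy completions are 3-Hilbert spaces whose underlying 2-categories are semisimple \cite[\S4.4]{CFHPS}, and are thus the linear Cauchy completions.
The functor $F$ extends to these completions \cite{Dec1}, so by \eqref{eq:Forget3} it is equivalent there to a $\dag$-functor $G$.
By Lemma \ref{lem:Cores}, the components of this equivalence extend to unitary adjoint equivalences.
Conjugating $G$ by them, we may assume that the components are identities.
Then each $G(f)$ is isomorphic, hence unitarily isomorphic, to $F(f)$.
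So $G|_\fX$ and its equivalence with $F$ may be taken to lie in $\fY'$.

\step{Step 4} Essential surjectivity for $n\geq3$.

Let $F$ be linear, and present $\fX$ on a set $S$.
Replacing $\fY$ by the category on $S$ with homs $\fY(Fx,Fy)$, we may assume that $F$ is the identity on $S$.
Applying Construction \ref{const:Polar} to each factor in \eqref{eq:Functors} gives maps of cosimplicial spaces
$$
R^\bullet(\fX,\fY)\longrightarrow R^\bullet(U\fX,U\fY)\longrightarrow\overline R{}^\bullet(U\fX,U\fY),
$$
whose composite is an equivalence by \eqref{eq:Polar}.
So there is a $\dag$-functor $G$ such that $F$ and $UG$ lie in the same fiber of $\Tot R^\bullet(U\fX,U\fY)\to\Tot\overline R{}^\bullet(U\fX,U\fY)$.
This fiber is the totalization of a cosimplicial space with terms $K(Q^p(G),n-1)$.
It is connected by Lemmas \ref{lem:Cotriple} and \ref{lem:Obstruction}, so $F\simeq UG$.
\end{proof}

\begin{cor}\label{cor:Unique}
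Every linear equivalence between finite unitary $n$-categories is equivalent to a $\dag$-equivalence.
\end{cor}
\begin{proof}
Unitarize the equivalence and its inverse.
The two composites are linearly equivalent to identities.
By Theorem \ref{thm:FF} and Lemmas \ref{lem:Determined} and \ref{lem:Cores}, they are unitarily so.
\end{proof}

\section{The image of the forgetful functor}

In this section, we prove Theorem \ref{thm:Image} and Corollary \ref{cor:F2C}.
We first collect what we need about multifusion categories.

\begin{facts}
Unitarizability has the following permanence properties.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U:Morita}
If $\cC$ is unitary multifusion, then $\Mod^\dag(\cC)\to\Mod(\cC)$ is an equivalence \cite{CGGH,GYZ}, \cite[\S5.2]{CFHPS}.
Hence all dual categories of $\cC$ are unitarizable, and unitarizability is Morita invariant.
\item\label{U:Image}
If $\cC\to\cD$ is a dominant tensor functor of fusion categories and $\cC$ is unitarizable, then so is $\cD$.
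Indeed, the dual functor embeds $\cD$, with the opposite product, as a full subcategory of $\End_\cC(\cD)$ \cite[\S7.17]{EGNO}.
\item\label{U:Graded}
A fusion category graded by a finite group is unitarizable if its trivial component $\cC_e$ is.
This is proved in \cite[Thm.~5.17]{GHR} when $\cC_e$ and $\cC_e\boxtimes\cC_e^{\rm rev}$ are completely unitary, which holds for all unitary fusion categories by \cite{Reu,CGGH}.
\end{enumerate}
\end{facts}

\subsection{Reduction to multifusion categories}

\begin{prop}\label{prop:Local}
Let $n\geq2$, and let $\fX$ be a finite linear $n$-category such that $\End(g)$ is unitarizable for every $(n-2)$-morphism $g$.
Then $\fX$ is unitarizable.
\end{prop}
\begin{proof}
Suppose $n=2$.
The Cauchy completion of $\fX$ is $\Mod(\cC)$, where $\cC$ is a finite sum of fusion corners of the categories $\End(x)$ \cite[\S1.4]{DR}.
It is unitarizable by \ref{U:Morita}.
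The hom categories of $\fX$ are full subcategories of those of its completion, so $\fX$ inherits a unitary structure.

Now let $n\geq3$, and present $\fX$ on a set $S$.
By induction, $\fX$ is enriched in the full monoidal subcategory $\sV\subset\Lin_{n-1}$ of finite unitarizable categories.
Construction \ref{const:Polar} is functorial and preserves products, so it gives a monoidal functor $q\colon\sV\to\overline\sV$, where $\overline\sV$ has the same objects and has mapping spaces $\overline{\Map}$.
Since $n-1\geq2$, $q$ is an equivalence on homotopy $(2,1)$-categories.
By \eqref{eq:Polar}, $qU$ is a monoidal equivalence from finite unitary $(n-1)$-categories to $\overline\sV$.
There is thus a $\Cs$-$n$-category $\fX'$ on $S$, with finite hom categories, and an equivalence
$$
\overline F\colon qU\fX'\to q\fX
$$
which is the identity on $S$.

In particular, $U\fX'$ and $\fX$ agree as categories enriched in the homotopy $(2,1)$-category of $\sV$.
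This data determines the homotopy 2-category, and hence the existence of adjoints for 1-morphisms.
It also determines the maps $Z(x)\to Z(g)$.
So $\fX'$ is finite.

It remains to lift $\overline F$ along $\Tot R^\bullet(U\fX',\fX)\to\Tot\overline R{}^\bullet(U\fX',\fX)$.
The fiber over $\overline F$ is the totalization of a cosimplicial space with terms $K(Q^p,n-1)$.
The local systems $\phi\mapsto Z(\phi)_+$, and the maps between them induced by composition and tensor product, are defined on the fundamental groupoids of the mapping spaces of $\sV$.
Thus $Q^\bullet$ depends only on the image of $\overline F$ over the homotopy $(2,1)$-category, where it identifies $\fX$ with $U\fX'$.
Hence $Q^\bullet\cong Q^\bullet(\id_{\fX'})$.
By Lemmas \ref{lem:Cotriple} and \ref{lem:Obstruction}, there is a lift $U\fX'\to\fX$.
It is an equivalence since $q$ reflects equivalences.
\end{proof}

\subsection{Reduction to braided multifusion categories}

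For this subsection, $g\colon a\to b$ is a 1-morphism in a finite linear 3-category, whose categories of lines we Cauchy complete.
We write composition of 1-morphisms and whiskering by juxtaposition, we write $\otimes$ for composition of 2-morphisms, and we suppress associators and unitors.
Set
$$
\cA:=\End(g),\qquad\cB_a:=\End(1_a),\qquad\cB_b:=\End(1_b).
$$
For $K\in\cB_a$ and $L\in\cB_b$, the interchangers give half-braidings on $Kg$ and $gL$.
We get monoidal functors from $\cB_a$ and $\cB_b$ to the Drinfeld center $\cZ(\cA)$.
The next lemma is a form of the double centralizer property familiar from domain walls between topological orders.
Its second step is the ladder decomposition used for relative Deligne products (see \cite[\S3.2]{CFHPS}).

\begin{lem}\label{lem:Centralizer}
If a simple $z\in\cZ(\cA)$ has trivial double braiding with every $Kg$, then $z$ is a summand of $gL$ in $\cZ(\cA)$ for some $L\in\cB_b$.
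\end{lem}
\begin{proof}
Let $\eta\colon1_a\to gg^*$ and $\varepsilon\colon g^*g\to1_b$ be a unit and counit.
For $w\in\cZ(\cA)$, write $e^w_t\colon w\otimes t\to t\otimes w$ for its half-braiding.

\step{Step 1} We realize $e^z$ as a 3-morphism.

The functor $t\mapsto\eta\otimes tg^*$ is an equivalence $\cA\to\Hom(1_a,gg^*)$ of left $\cB_a$-module categories.
Composition on the right then defines
$$
\rho\colon\End(gg^*)\longrightarrow\End_{\cB_a}(\cA).
$$
This functor is full.
Indeed, the linking category of $1_a$ and $gg^*$ is multifusion, and any two non-zero corners of an indecomposable multifusion category are Morita equivalent.
So $\rho$ is an equivalence on the blocks which meet $1_a$, and it is zero on the others.

For $y\in\cA$, we have $\rho(yg^*)=-\otimes y$.
Each $x\in\cA$ has a mate $x'\in\End(g^*)$, with an isomorphism $\kappa\colon\eta\otimes gx'\cong\eta\otimes xg^*$.
The isomorphisms
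\begin{equation}\label{eq:LeftMult}
\eta\otimes tg^*\otimes gx'\cong\eta\otimes gx'\otimes tg^*\cong\eta\otimes xg^*\otimes tg^*,
\end{equation}
given by an interchanger and $\kappa$, identify $\rho(gx')$ with $x\otimes-$.
The interchanger with $K$ is natural with respect to $\kappa$, so the module structure on $x\otimes-$ is given by $e^{Kg}_x$.
The hypothesis $e^z_{Kg}e^{Kg}_z=\id$ now says exactly that $e^z\colon z\otimes-\Rightarrow-\otimes z$ is a module transformation.
Hence $e^z=\rho(\varphi)$ for some $\varphi\colon gz'\to zg^*$.

\step{Step 2} We show $\varphi=(vg^*)(gu)$ for some $L\in\cB_b$, $u\colon z'\to Lg^*$, and $v\colon gL\to z$.

For 1-morphisms $h,k$, the functor $t\mapsto\check t:=g^*t\otimes\varepsilon k$ is an equivalence $\Hom(h,gk)\to\Hom(g^*h,k)$.
Up to interchangers, it sends
$$
gz'\mapsto\varepsilon g^*\otimes z',\qquad gL\mapsto\varepsilon\otimes L,\qquad zg^*\mapsto\check zg^*.
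$$
Choose an adjoint $\varepsilon'$ of $\varepsilon$ so that $\varepsilon'\otimes-$ is right adjoint to $\varepsilon\otimes-$.
Set $L:=\varepsilon'\otimes\check z$, and let $v$ correspond to the counit $\check v\colon\varepsilon\otimes L\to\check z$.
Whiskering by $g^*$ preserves this adjunction.
So $\check\varphi\colon\varepsilon g^*\otimes z'\to\check zg^*$ equals $(\check vg^*)(\id\otimes u)$ for some $u\colon z'\to Lg^*$.
By naturality of the interchanger in $u$, this is the image of $(vg^*)(gu)$.

\step{Step 3} We apply $\rho$ to this factorization.

We may take $Lg^*$ as the mate of $gL$, with $\kappa=\id$.
In this case, \eqref{eq:LeftMult} is just the interchanger of $t$ and $L$, so the two descriptions of $\rho(gLg^*)$ differ by $e^{gL}$.
Writing $\bar u\colon z\to gL$ for the mate of $u$, we obtain
\begin{equation}\label{eq:Coefficient}
e^z_t=(\id_t\otimes v)\,e^{gL}_t\,(\bar u\otimes\id_t)\qquad\forall\,t\in\cA.
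\end{equation}
Let $I$ be the right adjoint of $\cZ(\cA)\to\cA$.
Then $\cA(x,I(y))$ is the space of natural transformations $x\otimes-\Rightarrow-\otimes y$, and the central morphism $\tilde v\colon w\to I(y)$ adjoint to $v\colon w\to y$ corresponds to $(\id\otimes v)e^w$ (see \cite{Shi}).
So \eqref{eq:Coefficient} says that the unit $z\to I(z)$ equals $\tilde v\bar u$ in $\cA$.
This non-zero central morphism therefore lands in the image of $\tilde v\colon gL\to I(z)$.
Since $\cZ(\cA)$ is semisimple, $z$ is a summand of $gL$.
\end{proof}

We write $\cD'$ for the centralizer of a subcategory $\cD$ of a braided fusion category, and we refer to \cite[\S\S3--4]{DGNO} for centralizers and de-equivariantization.

\begin{lem}\label{lem:Coisotropic}
A non-degenerate braided fusion category $\cM$ is unitarizable if it has a unitarizable fusion subcategory $\cD$ with $\cD'\subset\cD$.
\end{lem}
\begin{proof}
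The category $\cE:=\cD'$ is symmetric, and $\cE'=\cD$.
By Deligne's theorem, it has a Tannakian subcategory $\cT=\mathsf{Rep}(H)$ such that the de-equivariantization $\cE_H$ is $\Vect$ or $\mathsf{sVec}$.
Consider
$$
\cD_H\subset(\cT')_H\subset\cM_H.
$$
The category $\cD_H$ is unitarizable by \ref{U:Image}.
It is the centralizer of $\cE_H$ in the braided category $(\cT')_H$.
So either it equals $(\cT')_H$, or it is the trivial component of the $\bbZ/2$-grading given by double braiding with the odd line.
Next, $(\cT')_H$ is the trivial component of the $H$-grading on $\cM_H$.
By \ref{U:Graded}, the categories $(\cT')_H$, $\cM_H$, and $\cM_H\rtimes H$ are unitarizable.
The last one is Morita equivalent to $(\cM_H)^H\simeq\cM$ \cite{Nik}, so we conclude by \ref{U:Morita}.
\end{proof}

\begin{prop}\label{prop:Wall}
If $\cB_a$ and $\cB_b$ are unitarizable, then so is $\cA$.
\end{prop}
\begin{proof}
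Let $\cA_1$ be an indecomposable summand of $\cA$, and let $\cC$ be one of its fusion corners.
Then $\cM:=\cZ(\cA_1)\simeq\cZ(\cC)$ is a non-degenerate braided fusion category and a summand of $\cZ(\cA)$.
Let $\cD\subset\cM$ be the image of the tensor functor $\cB_a\boxtimes\cB_b\to\cM\boxtimes\cM\to\cM$.
The source is a direct sum of unitarizable fusion categories, and the functor is non-zero on exactly one of them, so $\cD$ is unitarizable by \ref{U:Image}.
Lemma \ref{lem:Centralizer} gives $\cD'\subset\cD$, so $\cM$ is unitarizable by Lemma \ref{lem:Coisotropic}.
Since $\cZ(\cC)\to\cC$ is dominant, $\cC$ is unitarizable by \ref{U:Image}, and so is $\cA_1$ by \ref{U:Morita}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Image}]
Uniqueness is Corollary \ref{cor:Unique}.
Clearly \ref{C:All} implies \ref{C:Braided}.
Every $(n-2)$-morphism is a 1-morphism in an iterated hom 3-category of $\fX$, so \ref{C:Braided} implies \ref{C:Fusion} by Proposition \ref{prop:Wall}.
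Finally, \ref{C:Fusion} implies \ref{C:All} by Proposition \ref{prop:Local}.
\end{proof}

\subsection{Higher multifusion categories}

For $k\geq1$, the $k$-fold delooping $\rmB^k$ embeds $E_k$-monoidal $m$-categories fully faithfully into pointed $(m+k)$-categories, in both the linear and the dagger setting \cite[\S6.3]{GH}.
If $\fC$ is a finite $m$-category whose objects have duals, then $\rmB^k\fC$ is finite.

\begin{cor}\label{cor:Ek}
Let $m\geq2$ and $k\geq1$, and let $\fC$ be a finite $E_k$-monoidal linear $m$-category whose objects have duals.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item
$\fC$ has a unitary $E_k$-monoidal structure if and only if its underlying $m$-category is unitarizable, and this structure is unique.
\item
In this case, every $E_k$-monoidal linear functor from $\fC$ to an $E_k$-monoidal $\Cs$-$m$-category is equivalent to an $E_k$-monoidal $\dag$-functor.
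\end{enumerate}
\end{cor}
\begin{proof}
The $(m+k-2)$-morphisms of $\rmB^k\fC$ are the $(m-2)$-morphisms of $\fC$.
If $\fC$ is unitarizable, then so is $\rmB^k\fC$ by Proposition \ref{prop:Local}, and we loop $k$ times.
Given an $E_k$-monoidal functor, we unitarize its delooping by Theorem \ref{thm:FF}.
The pointing is a path in the space of objects of the target, and it lifts up to homotopy by Lemma \ref{lem:Cores}.
Uniqueness follows as in Corollary \ref{cor:Unique}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F2C}]
For the 3-category $\rmB\fC$, condition \ref{C:Braided} of Theorem \ref{thm:Image} says that $\Omega\fC$ is unitarizable.
If it holds, then the 2-category $\fC$ is unitarizable.
Now apply Corollary \ref{cor:Ek} with $m=2$ and $k=1,2,3,4$.
\end{proof}

\begin{rem}
Suppose two unitary fusion 2-categories $\fC,\fD$ are linearly Morita equivalent.
By \cite{Dec2}, $\fD$ is the 2-category of bimodules over a separable algebra $A\in\fC$, and the bimodules over $1_\fC\boxplus A$ form a multifusion 2-category with diagonal corners $\fC$ and $\fD$.
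The endomorphism category of its unit is $\Omega\fC\oplus\Omega\fD$.
By Corollary \ref{cor:F2C}, the whole Morita context is uniquely unitarizable, and it recovers the given unitary structures on $\fC$ and $\fD$.
\end{rem}

\subsection{Can the hypotheses be weakened?}

We end by showing that the source in Theorem \ref{thm:FF} needs both finitely many components and adjoints.

\begin{ex}\label{ex:Sharp}
Let $n\geq2$, and let $\cC$ be an ordinary category with classifying space $|\cC|$.
Replacing each hom set by the corresponding coproduct of copies of the unit of $\Dag_{n-1}$ gives a $\Cs$-$n$-category $\fX$.
Let $\fY$ be the unit of $\Dag_n$.
The $(\infty,1)$-categories underlying $\fY$ and $U\fY$ are the spaces $K(\mathrm U(1),n)$ and $K(\bbC^\times,n)$.
On equivalence classes of objects, the functor in Theorem \ref{thm:FF} is therefore
$$
H^n(|\cC|,\mathrm U(1))\longrightarrow H^n(|\cC|,\bbC^\times),
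$$
which has cokernel $H^n(|\cC|,\bbR)$.
\begin{itemize}
\item
If $\cC=\rmB\bbZ^n$, then $\fX$ has all adjoints, but its hom category has infinitely many components.
Here $|\cC|$ is the $n$-torus.
\item
If $\cC$ is the poset of non-empty proper faces of an $(n+1)$-simplex, then $\fX$ satisfies Definition \ref{def:Finite} except that its 1-morphisms lack adjoints.
Here $|\cC|$ is the $n$-sphere.
\end{itemize}
In both cases the cokernel is $\bbR$, so some linear functors are not unitarizable.
\end{ex}

\end{document}
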